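# Deterministic 0.446-Approximation for Submodular Maximization over a Matroid with Nearly Linear Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider maximizing a non-negative, not necessarily monotone, submodular function over a matroid of rank $r$ on $n$ elements. Han, Cao, Cui and Wu gave a deterministic $(\frac14-\epsilon)$-approximation with nearly linear query complexity. Much better ratios have been obtained since, but only with polynomially more queries. We give a deterministic algorithm with ratio $0.446$ that makes $O(n\log(2r))$ value and independence queries. No polynomial-query algorithm can achieve ratio $0.4705$, even with randomization. Our algorithm builds a distribution of constant support by greedy passes that follow a fractional guess of the optimum. It corrects the guess by online gradient ascent and rounds the distribution by local search.

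## 1 Introduction

Maximizing a non-monotone submodular function over a matroid is a basic problem of combinatorial optimization. An algorithm for it should ideally be accurate, deterministic and fast. The TwinGreedyFast algorithm of Han et al. [1] has the last two properties: it achieves ratio $\frac14-\epsilon$ with $O(\frac n\epsilon\log\frac r\epsilon)$ queries.

The optimal ratio has recently been characterized. Chen, Gao, Lin, Sun and Zhang [2] showed that it is a constant $\chi$, known to lie between $2\sqrt3-3\approx0.4641$ and about $0.47044$. Their deterministic $(\chi-\epsilon)$-approximation makes $n^{O_\epsilon(1)}$ queries. To our knowledge, $\frac14-\epsilon$ has remained the best published ratio for a deterministic algorithm with nearly linear query complexity on general matroids.

We raise this ratio to $0.446$ (Theorem 2); Table 1 gives a comparison. We do not reach $\chi$, and the constant hidden in our query bound is very large.

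**Table 1: Non-monotone submodular maximization over a matroid**

| Algorithm | Ratio | Queries | Type |
|---|---|---|---|
| Han et al. [1] | $1/4-\epsilon$ | $O(\frac n\epsilon\log\frac r\epsilon)$ | Deterministic |
| Buchbinder and Feldman [3] | $1/e-\epsilon$ | $\tilde O_\epsilon(n+r^{3/2})$ | Randomized |
| Buchbinder and Feldman [3] | $1/e-\epsilon$ | $\tilde O_\epsilon(n^5)$ | Deterministic |
| Chen, Lin, Sun and Zhang [4] | $0.401$ | $\mathrm{poly}(n)$ | Deterministic |
| Chen et al. [2] | $\chi-\epsilon$ | $n^{O_\epsilon(1)}$ | Deterministic |
| **This paper** | $\mathbf{0.446}$ | $O(n\log(2r))$ | Deterministic |

Our approach has three parts.

1. We contract a small part of a greedy solution. Afterwards, the positive marginal gains of any independent set sum to $O(\mathrm{OPT})$.
2. This bound lets us group the elements into constantly many blocks on which the function is almost additive. Sampling whole blocks then replaces the multilinear extension. A weighted double greedy sweep over the blocks gives either a good distribution or a direction that improves our guess of the optimum.
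3. The same bound lets us round the distribution deterministically, with arbitrarily small loss.

### 1.1 Related Work

The ratio $\frac14-\epsilon$ is due to Lee et al. [5]. Before [2], deterministic polynomial-time algorithms reached $0.283$ [6], $0.305$ [7], $1/e$ [3], $0.385$ [8] and $0.401$ [4]. For monotone functions, Terao [9] obtained a deterministic $(1-1/e-\epsilon)$-approximation with nearly linear queries.

Aggarwal and Lu [10] obtained ratio $4/9-\epsilon$ and the upper bound quoted above, and Aggarwal and Du [11] obtained $2\sqrt3-3-\epsilon$. These algorithms and those of [2] use inequalities that bound the optimum by a candidate's value plus a linear term, together with ascent on that term. We use the same scheme. The separate treatment of dense and sparse elements also appears in [2].

Several other ideas are borrowed. Our coin sets are the sparse vectors of the extended multilinear extension [3]. Our sweep generalizes double greedy [12]. Our preprocessing is a simultaneous greedy search, as in [1, 3]. Local search over labelled elements comes from Buchbinder and Feldman [13], and evaluating gains on a growing set and losses on a shrinking set comes from Terao [9].

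What we add is a comparison inequality that can be realized on constantly many deterministically chosen blocks, and a rounding procedure with nearly linear query complexity.

## 2 Preliminaries

Let $f:2^N\to\mathbb R_{\ge0}$ be submodular and let $(N,\mathcal I)$ be a matroid of rank $r$. Write $f(A'\mid A)=f(A\cup A')-f(A)$, which is $0$ when $A'\subseteq A$. Let $O$ be an optimal solution, $\mathrm{OPT}=f(O)$, and $P=\mathrm{conv}\{\mathbf 1_I:I\in\mathcal I\}$. We count value and independence queries and assume exact real arithmetic.

We delete loops and elements with $f(e\mid\emptyset)\le0$; this does not change OPT. Put
$$w_e=f(e\mid\emptyset)>0,\qquad B=f(\emptyset)+\max_{I\in\mathcal I}w(I),\qquad \|u\|^2=\sum_e w_eu_e^2,$$
where $u(A)=\sum_{e\in A}u_e$. The number $B$ is computed with $O(n)$ queries. The inner product $\langle\cdot,\cdot\rangle$ is the standard one, and $u^+=\max\{u,0\}$. Submodularity gives $f(A\cup A')\le f(A)+w(A')$ and, for disjoint $A,A'$,
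$$\sum_{e\in A'}f(e\mid A\cup A'-e)\le f(A'\mid A)\le\sum_{e\in A'}f(e\mid A).\tag{1}$$

We use two known facts.

**Fact 1** ([14, Lemma 2.2]). If a random set $F$ contains each element with probability at most $p$, then $\mathbb Ef(A\cup F)\ge(1-p)f(A)$ for every $A$.

**Fact 2** ([15]). If $h$ is submodular and $T(p)$ contains each element of $T$ independently with probability $p$, then $\mathbb Eh(T(p))\ge(1-p)h(\emptyset)+p\,h(T)$.

Throughout, $1/\delta$ is a sufficiently large integer. The notation $O(\cdot)$ hides absolute constants, and $O_\delta(\cdot)$ hides functions of $\delta$.

**Definition 1.** A *coin set* is given by sets called *blocks*, each with an independent biased coin. It is the union of the blocks whose coins are on. Its *support* is the union of all its blocks. It is *bounded* if it has $O_\delta(1)$ blocks and its support has $w$-weight $O_\delta(B)$.

An expectation over bounded coin sets is computed exactly with $O_\delta(1)$ queries. Our algorithms never toss the coins.

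**Lemma 1 (pruning).** Let $U_0\subseteq U$ with $w(U)=O_\delta(B)$. With $O(n)$ queries we can delete from $U$ a subset of $U_0$ of weight at most $\delta B$ so that the following holds for some $1\le\Lambda=O_\delta(1)$. Every surviving $e\in U_0$ satisfies $|f(e\mid A)|\le\Lambda w_e$ for every set $A$ of surviving elements.

*Proof.* Choose $\Lambda\ge(B+w(U))/(\delta B)$. Scan $U_0$ and delete $e$ if $f(e\mid U-e)<-\Lambda w_e$ for the current $U$. Each deletion raises $f(U)$ by more than $\Lambda w_e$, while $f(U)$ stays in $[0,B+w(U)]$. This bounds the deleted weight. The last claim follows from submodularity. ∎

## 3 The LayeredGreedy Algorithm

This section gives an algorithm with additive error $O(\delta B)$, which Section 4 removes. We fix the constants
$$\tau=0.0135,\quad \lambda=1-\tau,\quad s=0.92,\quad \gamma=1-s,\quad \zeta=0.03,\quad \kappa=0.1005,\quad \mu=0.2535,$$
$$c=1-\lambda s=0.09242,\qquad \kappa'=\kappa-s\zeta=0.0729,\qquad \nu=1+\lambda+\mu-c-\kappa'=2.07468.$$
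Direct calculation gives
$$\nu\gamma(1-\gamma\tau)>0.1657>c+\kappa',\qquad \rho:=\nu(1+\gamma)<2.2407.\tag{2}$$

The algorithm maintains a guess $z$ of $\mathbf 1_O$ in the convex set $Q=\{z\in[0,1]^N:\langle w,z\rangle\le B\}$. Note that $\mathbf 1_O\in Q$. The guess need not lie in $P$.

**Definition 2.** Let $q_e=0$ if $z_e<\delta$. Otherwise let $q_e$ be the largest number $\delta(1+\delta)^i\le z_e$ with $i$ an integer. Put
$$L_0=\{e:q_e=0\},\qquad L_1=\{e:0<q_e<\tau\},\qquad L=L_0\cup L_1,$$
$$D=N\setminus L,\qquad M=\{e:0.3<q_e<0.73\},\qquad O_L=O\cap L.$$
Elements of $L$ are *light*, those of $M$ are *middle*, and those of $D\setminus M$ are *outer*.

The vector $q$ takes $O_\delta(1)$ values, and $0\le z_e-q_e\le\delta z_e$ outside $L_0$. Also $w(N\setminus L_0)\le B/\delta$ and $w(D)\le B/\tau$. We call a vector $V$ *moderate* if $\sum_eV_e^2/w_e=O_\delta(B)$.

**Algorithm 1: LayeredGreedy$(\delta)$**

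Set $z=0$. For $t=1,\dots,T$:

1. Let $X_0$ be $M$ with probability $\zeta/(\lambda+\zeta)$, and $\emptyset$ otherwise. Compute $(E,y^1,V^1)=\mathrm{Grow}(X_0,s)$.
2. Compute $(X,V^2)=\mathrm{Sweep}(E)$.
3. Compute $(E',y^2,V^3)=\mathrm{Grow}(X,\gamma)$.
4. Compute $S_t=\mathrm{Round}(X\cup E')$.
5. Let $V=s(\lambda+\zeta)V^1+V^2+\nu\gamma V^3$. Replace $z$ by the $\|\cdot\|$-projection of $(z_e+\eta V_e/w_e)_e$ onto $Q$.

Return the best $S_t$.

The parameters $T$ and $\eta$ are fixed in the proof of Theorem 1.

Grow adds a layer of light elements, using a $\beta$ fraction of the matroid's capacity. Its gain pays for the remaining marginal gain of $O_L$. It also incurs a quadratic penalty when it cannot track $z$ inside $P$.

**Lemma 2.** Let $X_0$ be a bounded coin set with $\mathbb Ew(X_0)=O(B)$, and let $\beta\in\{s,\gamma\}$. With $O_\delta(n)$ queries, $\mathrm{Grow}(X_0,\beta)$ returns a bounded coin set $E\subseteq L$ with fresh coins, a point $y\in P$ and a moderate vector $V$ such that:

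1. $\Pr[e\in E]\le\beta\tau$ for all $e$. Moreover, $\Pr[e\in E]\le\beta y_e$ on $L_0$ and $\Pr[e\in E]\le\beta z_e$ on $L_1$.
2. $\displaystyle \mathbb Ef(O_L\mid X_0\cup E)\le\frac1\beta\,\mathbb Ef(E\mid X_0)+\langle V,\mathbf 1_O-z\rangle-\frac{\|y-z\|^2}{2\delta^2}+O(\delta B).$

Sweep decides the elements of $D$ by a weighted double greedy process.

**Lemma 3.** Let $E\subseteq L$ be a bounded coin set containing each element with probability at most $s\tau$. With $O_\delta(n)$ queries, $\mathrm{Sweep}(E)$ returns a moderate vector $V$ and a bounded coin set $X$ obtained by adding blocks inside $D$ to $E$. They satisfy $\Pr[e\in X]\le z_e$ on $D$, and
$$\begin{aligned}f(O)\le{}&\lambda\,\mathbb E\big[s f(O_L\mid E)-f(E)\big]+\zeta\,\mathbb E\big[s f(O_L\mid E\cup M)-f(E\cup M)\big]\\&+\nu\,\mathbb Ef(X)+(c+\kappa')\,\mathbb Ef(X\cup O_L)+\langle V,\mathbf 1_O-z\rangle+O(\delta B).\end{aligned}$$

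Round converts a coin set into an independent set.

**Lemma 4.** Let $X$ be a bounded coin set and $x_e=\Pr[e\in X]$. With $O_\delta(n\log(2r))$ queries, $\mathrm{Round}(X)$ returns $S\in\mathcal I$ such that, for every $y\in P$,
$$f(S)\ge\mathbb Ef(X)-\langle w,(x-y)^+\rangle-O(\delta B).$$

The three procedures and their proofs are given in Appendix A.

**Theorem 1.** LayeredGreedy is deterministic, makes $O_\delta(n\log(2r))$ queries, and returns $S\in\mathcal I$ with $f(S)\ge f(O)/\rho-O(\delta B)$.

*Proof.* Fix an iteration, and write $X'=X\cup E'$ and $u=\mathbf 1_O-z$. Both calls to Grow meet its hypothesis, since $w(M)\le B/\tau$ and $\mathbb Ew(X)\le\langle w,y^1+z\rangle\le2B$.

Multiply the inequality of Lemma 2 for the first call by $s(\lambda+\zeta)$. Since $f(\emptyset),f(M)\ge0$, the first two terms on the right side of Lemma 3 sum to at most
$$s(\lambda+\zeta)\Big(\langle V^1,u\rangle-\frac{\|y^1-z\|^2}{2\delta^2}\Big)+O(\delta B).$$

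By Fact 1 and (2), $(c+\kappa')\mathbb Ef(X\cup O_L)\le\nu\gamma\,\mathbb Ef(X'\cup O_L)$. Multiplying the inequality of Lemma 2 for the second call by $\nu\gamma$ therefore gives
$$\nu\,\mathbb Ef(X)+(c+\kappa')\mathbb Ef(X\cup O_L)\le\rho\,\mathbb Ef(X')+\nu\gamma\Big(\langle V^3,u\rangle-\frac{\|y^2-z\|^2}{2\delta^2}\Big)+O(\delta B).$$

Let $y=sy^1+\gamma y^2\in P$. Since $\lambda+\zeta\ge1$, $\nu\ge1$ and the squared norm is convex, Lemma 3 now yields
$$f(O)\le\rho\,\mathbb Ef(X')+\langle V,u\rangle-\frac{\|y-z\|^2}{2\delta^2}+O(\delta B).$$

The marginal probabilities $x_e$ of $X'$ are at most $y_e$ on $L_0$ and at most $z_e$ elsewhere. By Cauchy–Schwarz,
$$\rho\langle w,(x-y)^+\rangle\le\rho\sqrt{B/\delta}\,\|y-z\|\le\frac{\|y-z\|^2}{2\delta^2}+O(\delta B).$$
Lemma 4 then gives
$$f(O)\le\rho f(S_t)+\langle V,\mathbf 1_O-z\rangle+O(\delta B).\tag{3}$$

It remains to control the linear term, which is the standard analysis of online gradient ascent [16]. There is an integer $G=O_\delta(1)$ with $\sum_eV_e^2/w_e\le GB$ in every iteration. Projection onto $Q$ does not increase the distance to $\mathbf 1_O$, so
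$$\|z_{\rm new}-\mathbf 1_O\|^2\le\|z-\mathbf 1_O\|^2-2\eta\langle V,\mathbf 1_O-z\rangle+\eta^2GB.$$
Initially $\|z-\mathbf 1_O\|^2\le B$. With $\eta=\delta/G$ and $T=G/\delta^2$, the average of $\langle V,\mathbf 1_O-z\rangle$ over the iterations is at most $\delta B$. Averaging (3) proves the guarantee. There are $O_\delta(1)$ iterations and projections need no queries, so the query bound follows. ∎

## 4 The AnchoredGreedy Algorithm

The quantity $B$ can be as large as $r\cdot\mathrm{OPT}$. We reduce it by committing to one of several small greedy solutions.

**Algorithm 2: AnchoredGreedy$(\ell,\delta)$**

1. Let $\Delta=\max_ew_e$ and $Z_1=\dots=Z_\ell=\emptyset$. Write $Z=\bigcup_jZ_j$.
2. For $\theta=\Delta,\Delta/2,\dots$, ending with the first value that is at most $\Delta/r$, scan the elements $e\notin Z$. If $Z+e\in\mathcal I$ and $f(e\mid Z_j)\ge\theta$ for some $j$, add $e$ to one such $Z_j$.
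3. For each $j$, run LayeredGreedy$(\delta)$ on the function $A\mapsto f(Z_j\cup A)$ and the matroid contracted by $Z_j$. Call its output $S^j$.
4. Return the best of the sets $Z_j\cup S^j$.

**Lemma 5.** Each instance in Step 3 has parameter $B$ at most $(2\ell+2)\mathrm{OPT}$. At least one of them has optimum at least $(1-2/\ell)\mathrm{OPT}$.

The proof is in Appendix A.4.

**Theorem 2.** There is a deterministic algorithm that, given a non-negative submodular function and a matroid of rank $r$ on $n$ elements, makes $O(n\log(2r))$ value and independence queries and returns an independent set of value at least $0.446\cdot\mathrm{OPT}$.

*Proof.* By Theorem 1 and Lemma 5, the output of AnchoredGreedy is independent and has value at least
$$\Big(\frac{1-2/\ell}{\rho}-O(\delta\ell)\Big)\mathrm{OPT}.$$
Take $\ell=10^4$. By (2), $(1-2/\ell)/\rho>0.4461$, so a sufficiently small absolute constant $\delta$ gives ratio $0.446$. Step 2 makes $O(\ell n\log(2r))$ queries, and Step 3 makes $O_\delta(\ell n\log(2r))$ queries. ∎

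## 5 Conclusion and Discussion

We have shown that a deterministic algorithm with nearly linear query complexity can come within $0.025$ of the optimal ratio for submodular maximization over a matroid. The result is theoretical. Its hidden constant is far too large for practice and, unlike TwinGreedyFast, the algorithm evaluates $f$ on dependent sets.

The natural goal is ratio $\chi-\epsilon$ with $\tilde O_\epsilon(n)$ deterministic queries, and we have neither proved nor refuted it. The inequalities that attain $\chi$ in [2] concern the multilinear extension itself, and their derandomization uses a sample space of polynomial size. We do not know whether constantly many blocks can support them.

## References

[1] K. Han, Z. Cao, S. Cui, B. Wu. Deterministic approximation for submodular maximization over a matroid in nearly linear time. NeurIPS 2020.

[2] S. Chen, Y. Gao, K. Lin, X. Sun, J. Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.

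[3] N. Buchbinder, M. Feldman. Extending the extension: deterministic algorithm for non-monotone submodular maximization. STOC 2025.

[4] S. Chen, K. Lin, X. Sun, J. Zhang. A deterministic 0.401-approximation for non-monotone submodular maximization under matroid constraints. arXiv:2610.16785.

[5] J. Lee, V. Mirrokni, V. Nagarajan, M. Sviridenko. Maximizing nonmonotone submodular functions under matroid or knapsack constraints. SIAM J. Discrete Math., 2010.

[6] X. Sun, J. Zhang, S. Zhang, Z. Zhang. Improved deterministic algorithms for non-monotone submodular maximization. arXiv:2208.14388.

[7] Y. Chen, A. Nath, C. Peng, A. Kuhnle. Discretely beyond 1/e: guided combinatorial algorithms for submodular maximization. NeurIPS 2024.

[8] S. Chen, Y. Gao, K. Lin, X. Sun, J. Zhang. Deterministic algorithm for non-monotone submodular maximization under matroid and knapsack constraints. arXiv:2603.11996.

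[9] T. Terao. Nearly-linear query algorithm for submodular maximization subject to a matroid constraint. arXiv:2611.05021.

[10] V. Aggarwal, Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545.

[11] Aggarwal and Du, 2026. Theorem 6.3 and Corollary 6.4, as cited in [2].

[12] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. SIAM J. Comput., 2015.

[13] N. Buchbinder, M. Feldman. Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. FOCS 2024.

[14] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.

[15] U. Feige, V. Mirrokni, J. Vondrák. Maximizing non-monotone submodular functions. SIAM J. Comput., 2011.

[16] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.

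## Appendix A: Missing Proofs

### A.1 Proof of Lemma 2

Grow maintains a coin set $X$, initially $X_0$. The blocks it adds form $E$.

**Step 1: the elements of $L_1$.** For each value $q$ occurring in $L_1$, repeat the following pass until all elements of that value are settled.

- Compute $a_e=\mathbb Ef(e\mid X)$ for the unsettled elements of value $q$, and settle those with $a_e\le0$.
- Start with $b=\emptyset$ and scan the others. If $\mathbb Ef(e\mid X\cup b)\ge a_e-\delta w_e$, put $e$ in $b$ and settle it.
- Add $b$ to $X$ as a block with probability $\beta q$.

If $e$ stays unsettled, the new block lowers $a_e$ by at least $\beta q\delta w_e$. Since $a_e\le w_e$, there are $O_\delta(1)$ passes.

From now on, $a_e$ denotes the value at the pass that settled $e$, and $a_e=0$ outside $L_1$. A block $b$ raises $\mathbb Ef(X)$ by at least $\beta q(a(b)-\delta w(b))$. The total increase $G_1$ in this step therefore satisfies
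$$\langle a^+,z\rangle\le G_1/\beta+2\delta B.\tag{4}$$

**Step 2: the elements of $L_0$.** Let $R=\delta^{-2}$, $K=\delta^{-3}$ and $J=\delta^{-4}$. For $k=1,\dots,K$ we choose an independent set $I_k\subseteq N$. At the start of iteration $k$, add $J$ empty blocks $T_k^1,\dots,T_k^J$ to $X$, each with probability $\beta/K$. Define prices and scores by
$$p^k_e=\frac RKw_e\sum_{i<k}(\mathbf 1_{I_i}-z)_e,\qquad \sigma(e)=\begin{cases}\big(\max_j\mathbb Ef(e\mid X\cup T_k^j)\big)^+&e\in L_0,\\0&e\notin L_0.\end{cases}$$

Give each element the key $\sigma(e)-p_e^k$. While some unexamined element has a positive key, take one with the largest key and recompute its score.

- If the score has dropped by more than $\delta w_e$ since the key was set, update the key and leave $e$ unexamined.
- Otherwise mark $e$ examined, and add it to $I_k$ if independence is preserved. If $e$ is added and $\sigma(e)>0$, also put it in a block $T_k^j$ attaining $\sigma(e)$. This raises $\mathbb Ef(X)$ by exactly $\beta\sigma(e)/K$.

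Until $e$ is added, its score is non-increasing within the iteration and lies in $[0,w_e]$. So its key is updated at most $1/\delta$ times, and the step makes $O_\delta(n)$ queries. Return
$$y=\frac1K\sum_k\mathbf 1_{I_k},\qquad V=a^++\bar p,\qquad\text{where }\bar p=\frac1K\sum_kp^k.$$

**Boundedness and marginals.** The support of $E$ has weight at most $KB+B/\delta$. The vector $V$ is moderate because $|\bar p_e|\le Rw_e(y_e+z_e)$ and $w(L_1)\le B/\delta$.

An element $e\in L_0$ joins $I_k$ only if $p_e^k<w_e$. Hence
$$y_e\le z_e+1/R+1/K\le3\delta\le\tau\qquad(e\in L_0).\tag{5}$$
Part 1 follows.

**The greedy inequality.** Let $\sigma_k(e)$ be the score of $e$ when it joins $I_k$, or at the end of iteration $k$ if it does not join. Elements are examined in non-increasing order of their final keys, so $I_k$ is a maximum-weight independent set for these keys. Consequently
$$\sigma_k(O)\le\sigma_k(I_k)+\langle p^k,\mathbf 1_O-\mathbf 1_{I_k}\rangle+\delta B.$$
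Expanding the square gives
$$\sum_k\langle p^k,\mathbf 1_{I_k}-z\rangle=\frac R{2K}\Big(K^2\|y-z\|^2-\sum_k\|\mathbf 1_{I_k}-z\|^2\Big)\ge\frac{RK}2\|y-z\|^2-RB.$$
If $G_2$ is the increase of $\mathbb Ef(X)$ in Step 2, we obtain
$$\frac1K\sum_k\sigma_k(O)\le\frac{G_2}\beta+\langle\bar p,\mathbf 1_O-z\rangle-\frac R2\|y-z\|^2+2\delta B.\tag{6}$$

**Bounding the gain of $O_L$.** Choose fresh independent uniform indices $j_k\in\{1,\dots,J\}$. Put $F=\bigcup_kT_k^{j_k}$ and $X^*=X_0\cup E\cup F$. Each element lies in $F$ with probability at most $K/J=\delta$, and $\mathbb Ew(F)\le\delta B$. Also $\mathbb Ef(O_L\cup X_0\cup E)=O(B)$. Fact 1 and (1) give
$$\mathbb Ef(O_L\mid X_0\cup E)\le\mathbb Ef(O_L\mid X^*)+O(\delta B)\le\sum_{o\in O_L}\mathbb Ef(o\mid X^*)+O(\delta B).$$

Suppose that $A\subseteq X^*$ is a random set, and that $o\in X^*$ exactly when $o\in A$ or some event independent of $A$ occurs. Then submodularity gives $\mathbb Ef(o\mid X^*)\le(\mathbb Ef(o\mid A))^+$. We use this twice.

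- For $o\in L_1$, take $A$ to be $X$ at the start of the pass that settled $o$. This gives $\mathbb Ef(o\mid X^*)\le a_o^+$.
- For $o\in L_0\setminus I_k$, take $A$ to be the union of $T_k^{j_k}$ and $X$ at the end of iteration $k$. This gives $\mathbb Ef(o\mid X^*)\le\sigma_k(o)$.

For $o\in L_0\cap I_k$ we use the bound $w_o$. Averaging over $k$ and using (5),
$$\sum_{o\in O_L}\mathbb Ef(o\mid X^*)\le a^+(O)+\frac1K\sum_k\sigma_k(O)+3\delta B.$$
Since $G_1+G_2=\mathbb Ef(E\mid X_0)$, Part 2 follows from (4) and (6). ∎

### A.2 Proof of Lemma 3

**Parameters.** For a value $q\in[\tau,1]$ define:

| Range | $\zeta_q$ | $\mu_q$ | $\kappa_q$ |
|---|---|---|---|
| $q\le0.3$ | $\zeta$ | $q(1+\zeta-q)/\lambda$ | $\min\{\mu_q,\kappa\}$ |
| $q\ge0.73$ | $\zeta$ | $\max\{\kappa,\ q(1+\zeta-q)/\lambda\}$ | $\kappa$ |
| $0.3<q<0.73$ | $0$ | $\mu$ | $\kappa'$ |

Put $x_q=(q+\mu_q)/(1+\lambda+\zeta_q+\mu_q)$. We claim that
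$$\tau\le\frac q{\lambda+q}\le x_q\le\min\{q,0.52\},\qquad c\,x_q\le\kappa_q(1-x_q).\tag{7}$$

To see this, note that
$$\frac{x_q}{1-x_q}=\frac{q+\mu_q}{1+\lambda+\zeta_q-q}.$$
This ratio equals $q/\lambda$ when $\mu_q=q(1+\zeta_q-q)/\lambda$. In all three ranges $\mu_q$ is at least this value, because $\mu>1/(4\lambda)$. This gives the lower bounds on $x_q$. The other bounds are checked by range.

- If $q\le0.3$, then $x_q=q/(\lambda+q)\le q$. Both $\mu_q\lambda/q$ and $\kappa\lambda/q$ exceed $c$.
- If $q\ge0.73$, the ratio is at most $\max\{1/\lambda,\ 1.1005/1.0165\}<1.083$. So $x_q<0.52$, and $1.083\,c<\kappa$.
- If $0.3<q<0.73$, then $x_q\le q$ because $q>\mu/(\lambda+\mu)$. The ratio is at most $0.9835/1.2565<0.783$, and $0.783\,c<\kappa'$.

For outer values we also have $\tau\le\mu_q\le0.219/\lambda<\mu-\zeta$.

**The procedure.** Sweep maintains a coin set $X$, initially $E$, and a deterministic set $U$ of undecided elements, initially $D$. Write $Y=X\cup U$. The first phase decides the outer elements, and the second decides the middle elements.

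A phase begins by applying Lemma 1 to the union of $D$ and the support of $E$, with $U_0$ the elements of that phase. Pruned elements are removed from $U$. The values $q$ of the phase are then treated in non-decreasing order of $\mu_q$.

For each value, repeat the following pass until all its elements are decided. For the undecided elements of value $q$ compute
$$a_e=\mathbb Ef(e\mid X),\qquad m_e=\mathbb Ef(e\mid X\cup M),\qquad d_e=\mathbb Ef(e\mid Y-e).$$
In the second phase, $m_e$ and everything involving it are omitted. Start with $b=\emptyset$ and scan these elements. Put $e$ in $b$ if
$$\mathbb Ef(e\mid X\cup b)\ge a_e-\delta w_e,\qquad \mathbb Ef(e\mid X\cup M\cup b)\ge m_e-\delta w_e,$$
$$\mathbb Ef\big(e\mid Y\setminus(b+e)\big)\le d_e+\delta w_e.$$
Remove $b$ from $U$ and add it to $X$ as a block with probability $x_q$. For $e\in b$ set $V_e=(1-x_q)a_e+x_qd_e$. All other coordinates of $V$ are $0$.

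The set $X$ only grows and $Y$ only shrinks. By (7), a pass that rejects $e$ lowers $a_e+m_e-d_e$ by at least $\tau\delta w_e$. Each of the three terms lies in $[-\Lambda w_e,w_e]$, so there are $O_\delta(1)$ passes. Hence $X$ is bounded, $V$ is moderate, and Sweep makes $O_\delta(n)$ queries. Also $\Pr[e\in X]\le z_e$ on $D$ by (7).

**The potential.** Let $A=X\cup(O\cap U)$. While value $q$ is being treated, define
$$\begin{aligned}\Pi=\mathbb E\big[&\lambda f(X)+\zeta_qf(X\cup M)+(1-c)f(A)+cf(A\cup O_L)\\&+\kappa_qf(Y\cup O_L)+(\mu_q-\kappa_q)f(Y)\big].\end{aligned}$$

*One block.* Consider a block $b$, and write $x=x_q$, $b_1=b\cap O$ and $b_0=b\setminus O$. With the sets as they are before the block is added, let
$$h=\mathbb Ef(b_0\mid Y\setminus b_0),\qquad g=\mathbb Ef(b_1\mid Y\setminus b),\qquad h'=\mathbb Ef\big(b_0\mid(Y\cup O_L)\setminus b_0\big).$$
By submodularity, (1) and the third insertion test,
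$$h'\le h,\qquad h\ge d(b_0),\qquad h+g\le d(b)+\delta w(b).$$
The expected changes in the six sets are bounded as follows.

| Set | Lower bound on the change of $\mathbb Ef$ |
|---|---|
| $X$ | $x\,(a(b)-\delta w(b))$ |
| $X\cup M$ | $x\,(m(b)-\delta w(b))$ |
| $A$ | $xh-(1-x)a(b_1)$ |
| $A\cup O_L$ | $xh'-(1-x)a(b_1)$ |
| $Y\cup O_L$ | $-(1-x)(h'+g)$ |
| $Y$ | $-(1-x)(h+g)$ |

For the third and fourth rows, $A$ gains $b_0$ when the coin is on and loses $b_1$ when it is off. We then use $X\subseteq A\setminus b_1$ and $A\subseteq Y\setminus b_0$.

In the weighted sum, $h'$ has coefficient $cx-\kappa_q(1-x)$, which is non-positive by (7). We may therefore replace $h'$ by $h$. Up to an error $O(\delta w(b))$, the change of $\Pi$ is at least
$$\lambda x\,a(b)+\zeta_qx\,m(b)-(1-x)a(b_1)+x\,d(b_0)-\mu_q(1-x)d(b).$$
This equals
$$-\sum_{e\in b}V_e(\mathbf 1_O-q)_e+\sum_{e\in b}\big(\alpha_1a_e+\alpha_2m_e-\alpha_3d_e\big),$$
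where
$$\alpha_1=\lambda x-q(1-x),\qquad \alpha_2=\zeta_qx,\qquad \alpha_3=\mu_q(1-x)-(1-q)x.$$
We have $\alpha_1\ge0$ by (7), $\alpha_2\ge0$, and $\alpha_3=\alpha_1+\alpha_2$ by the definition of $x_q$. Moreover, $a_e\ge d_e$, and in the first phase $m_e\ge d_e$ because $X\cup M\subseteq Y-e$. So the second sum is non-negative.

Finally, $V_e\le w_e$ and $0\le z_e-q_e\le\delta z_e$ on $D$. Thus all blocks together decrease $\Pi$ by at most $\langle V,\mathbf 1_O-z\rangle+O(\delta B)$.

*Pruning and changes of coefficients.* Pruning decreases $\Pi$ by $O(\delta B)$.

Start the first phase with coefficients $\tau$ on $f(Y\cup O_L)$ and $0$ on $f(Y)$, and end it with coefficients $\kappa$ and $\mu-\zeta-\kappa$. In between they equal $\min\{\mu_q,\kappa\}$ and $(\mu_q-\kappa)^+$, so they only increase. As $f\ge0$, these changes cannot decrease $\Pi$.

At the end of the first phase $Y=X\cup M$, so the term $\zeta f(X\cup M)$ merges into the term $f(Y)$. Now move weight $s\zeta$ from $f(Y\cup O_L)$ to $f(Y)$. This produces the coefficients of the second phase, at a cost of
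$$s\zeta\,\mathbb Ef(O_L\mid Y)\le s\zeta\,\mathbb Ef(O_L\mid E\cup M).$$

At the end of the second phase $X=A=Y$. Therefore the initial potential $\Pi_0$ satisfies
$$\begin{aligned}\Pi_0\le{}&\nu\,\mathbb Ef(X)+(c+\kappa')\mathbb Ef(X\cup O_L)+s\zeta\,\mathbb Ef(O_L\mid E\cup M)\\&+\langle V,\mathbf 1_O-z\rangle+O(\delta B).\end{aligned}\tag{8}$$

*The initial potential.* Since $E\cap D=\emptyset$, submodularity and Fact 1 give
$$f(O)-\mathbb Ef(O\cup E)\le f(O\cup D)-\mathbb Ef(O\cup D\cup E)\le\frac{s\tau}{1-s\tau}\,\mathbb Ef(O\cup D\cup E).$$
The last coefficient is at most $\tau$.

Initially $A\cup O_L=O\cup E$ and $Y\cup O_L=O\cup D\cup E$. Also $f(A)\ge f(O\cup E)-f(O_L\mid E)$. Hence
$$\Pi_0\ge f(O)+\mathbb E\big[\lambda f(E)+\zeta f(E\cup M)-(1-c)f(O_L\mid E)\big].$$
Combining this with (8) and $1-c=\lambda s$ proves the lemma. ∎

### A.3 Proof of Lemma 4

Apply Lemma 1 to the whole support of $X$, and let $U$ be the set of survivors. This loses at most $\delta B$ in expected value. Inside $U$ we now have $|f(e\mid A)|\le\Lambda w_e$. Let $\Gamma=O_\delta(1)$ satisfy $\Gamma\ge1$ and $w(U)\le\Gamma B$.

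Partition $U$ into *atoms*, the classes of elements that lie in exactly the same blocks. Their number $\omega$ is $O_\delta(1)$. Write $x_a$ for the common value of $x_e$ on atom $a$.

Let $F$ contain each atom $a$ independently with probability $x_a$. By Fact 2, replacing the coin of one block by independent coins for its atoms does not decrease the expected value. Doing this for every block shows that $\mathbb Ef(F)\ge\mathbb Ef(X)-\delta B$.

**A potential for labelled sets.** Put $\theta=\delta/\Gamma$ and $J=\lceil(\Lambda\Gamma/\delta)^2\rceil$. A *labelled set* $S\subseteq U$ gives each of its elements one label in $\{1,\dots,J\}$.

For $t\in(0,1)$ let $\pi_a=1-(1-t)x_a$. Independently, make each atom $a$ *full* with probability $1-\pi_a$, and each pair $(a,j)$ *active* with probability $p_a=t/\pi_a\in[t,1]$. Let $F_t(S)$ consist of the full atoms and of those elements of $S$ whose atom–label pair is active. Define
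$$\psi_S(t)=\mathbb Ef(F_t(S)),\qquad \Phi(S)=\int_0^1\frac{\psi_S(t)-\psi_\emptyset(t)}t\,dt.$$
Then $\psi_S(0^+)=\mathbb Ef(F)$ and $\psi_S(1^-)=f(S)$. For fixed labels, $\Phi$ is submodular. Each value of $\Phi$ is a linear combination of $O_\delta(1)$ values of $f$.

Write $\mathbb E_a$ for expectation conditioned on $a$ not being full. If $v\in a\setminus S$ has label $j$, then
$$\Phi(v\mid S)=\int_0^1\mathbb E_a\big[f(v\mid F_t(S))\ \big|\ (a,j)\text{ active}\big]\,dt\in[-\Lambda w_v,w_v].$$

Let $\phi(v\mid S)=\int_0^1\mathbb E_af(v\mid F_t(S))\,dt$. Averaging the conditioning over $j$ multiplies the underlying distribution by the density $k/(Jp_a)$, where $k\sim\mathrm{Bin}(J,p_a)$ counts the active labels of $a$. We have $\mathbb E|k/(Jp_a)-1|\le1/\sqrt{Jt}$. Hence the best label for $v$ satisfies
$$\Phi(v\mid S)\ge\phi(v\mid S)-2\Lambda w_v/\sqrt J\ge\phi(v\mid S)-2\theta w_v.\tag{9}$$

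**One phase of local search.** A phase starts from a labelled independent set $S$; the first phase starts from $\emptyset$. It maintains sets $C\subseteq T\subseteq H$, all initially equal to $S$. Here $T$ is the current solution, $C=T\cap S$, and $H$ contains every element that has been in $T$ during the phase. Each element receives a key $k_e$.

First scan $S$. If $\Phi(u\mid C-u)<-\theta w_u$, delete $u$ from $C$ and $T$ and give it key $0$. After this scan, give each $u\in C$ the key $k_u=\Phi(u\mid C-u)+2\theta w_u$, which is positive.

Then scan $v\in U\setminus S$. Give $v$ the label maximizing $\Phi(v\mid H)$, and set $k_v=\Phi(v\mid H)-\theta w_v$.

- If $k_v\le0$, skip $v$.
- Otherwise, if $T+v$ is independent, insert $v$.
- Otherwise find an element $u\ne v$ of minimum key in the circuit of $T+v$. If $u\in C$ and $\Phi(u\mid C-u)>k_u-\theta w_u$, reset $k_u=\Phi(u\mid C-u)+2\theta w_u$ and search again. When no reset is needed, replace $u$ by $v$ if $k_v>k_u$, and skip $v$ otherwise.

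Whenever $v$ enters $T$, raise its key by $2\theta w_v$.

A circuit minimum is found with $O(\log(2r))$ independence queries, by binary search in $T$ sorted by key. Each reset raises a key by more than $\theta w_u$, so each element is reset $O(\Lambda/\theta)$ times. A phase therefore makes $O_\delta(n\log(2r))$ queries.

The updates are the usual online updates of a maximum-weight independent set, and only keys of members of $T$ are ever raised. So at the end of the phase, $T$ is a maximum-weight independent subset of $U$ for the keys. All keys satisfy $k_e\le(1+2\theta)w_e$.

**Progress.** Credit each element of $T\setminus S$ with its gain $\Phi(v\mid H)$ at the time of insertion. Charge each element of $S\setminus C$ its loss $\Phi(u\mid C-u)$ at the time of deletion. By submodularity, $\Phi(T)-\Phi(S)$ is at least the credits minus the charges.

Each deletion in the first scan raises this balance by at least $\theta w_u$. Now consider an insertion of $v$, with $k_v$ its key before the raise. It adds a credit of $k_v+\theta w_v$. If it evicts $u$, then $k_u<k_v$, and the balance loses at most $k_u-\theta w_u$, whether or not $u\in C$. It follows that
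$$\Phi(T)-\Phi(S)\ge\theta\,w(H\setminus C).$$

Start each new phase from the previous $T$. Since $\Phi(\emptyset)=0$ and $\Phi\le B$ on independent sets, within $O_\delta(1)$ phases there is one with
$$w(H\setminus C)\le\delta B/(\omega\Lambda).\tag{10}$$
Round returns the set $C$ of that phase.

**The value of $C$.** Let $C_{a,j}$ be the elements of $C\cap a$ with label $j$, and put
$$\beta_{a,j}(t)=\mathbb E_af\big(C_{a,j}\mid F_t(C)\setminus C_{a,j}\big).$$
The partial derivative of $\psi_C$ with respect to the probability that $(a,j)$ is active is $\pi_a\beta_{a,j}$. The partial derivative with respect to the probability that $a$ is full is
$$\mathbb E_af(a\mid F_t(C))\le(1-p_a)\sum_j\beta_{a,j}+\mathbb E_af(a\setminus C\mid F_t(C)).$$
These two probabilities change with $t$ at rates $(1-x_a)/\pi_a^2$ and $-x_a$, respectively. Since $(1-x_a)/\pi_a-x_a(1-p_a)=1-x_a$,
$$\psi_C'(t)\ge\sum_{a,j}(1-x_a)\beta_{a,j}-\sum_ax_a\,\mathbb E_af(a\setminus C\mid F_t(C)).$$

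By (1), $\int_0^1\beta_{a,j}\,dt\ge\sum_{u\in C_{a,j}}\Phi(u\mid C-u)$. Changing a subset of $U$ only on $H\setminus C$ changes its value by at most $\Lambda w(H\setminus C)$. Therefore
$$f(a\setminus C\mid F_t(C))\le\sum_{v\in a\setminus H}f(v\mid F_t(H))+2\Lambda w(H\setminus C).$$
Integrating over $t$ and using (10),
$$f(C)-\mathbb Ef(F)\ge\sum_{u\in C}(1-x_u)\Phi(u\mid C-u)-\sum_{v\in U\setminus H}x_v\phi(v\mid H)-2\delta B.$$

During the phase $C$ only shrinks and $H$ only grows. So $\Phi(u\mid C-u)\ge k_u-2\theta w_u$ for $u\in C$. By (9), $\phi(v\mid H)\le k_v+3\theta w_v$ for $v\in U\setminus H$. Setting $k_e=0$ outside $U$ and using $\theta w(U)\le\delta B$, we get
$$f(C)-\mathbb Ef(F)\ge k(C)-\langle k^+,x\rangle-O(\delta B).$$

For $y\in P$, the optimality of $T$ and (10) give $\langle k^+,y\rangle\le k(T)\le k(C)+O(\delta B)$. Finally,
$$\langle k^+,x-y\rangle\le\langle w,(x-y)^+\rangle+2\theta w(U).$$
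These three inequalities prove the lemma. ∎

### A.4 Proof of Lemma 5

**The bound on $B$.** Fix $j$ and an independent set $I$. Suppose that $f(e\mid Z_j)\ge\theta$ at the end, where $\theta$ is one of the thresholds. Then $e$ was spanned by $Z$ after the scan with threshold $\theta$, since otherwise it would have been added in that scan.

So the number of such elements in $I$ is at most the number of elements added with threshold at least $\theta$. Consecutive thresholds differ by a factor of $2$, and the last is at most $\Delta/r$. Hence
$$\sum_{e\in I}f(e\mid Z_j)^+\le2\sum_if(Z_i\mid\emptyset)+\Delta\le(2\ell+1)\mathrm{OPT}.$$
Adding $f(Z_j)\le\mathrm{OPT}$ proves the first claim.

**The bound on the optimum.** Order $O$ arbitrarily, and let $g_o$ be the marginal gain of $o$ with respect to its predecessors. Optimality of $O$ gives $g_o\ge f(o\mid O-o)\ge0$. Submodularity gives $f(A)\ge f(O)-g(O\setminus A)$ for all $A\subseteq O$.

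For each $j$, extend $Z_j$ greedily to an independent set by elements of $O\setminus Z_j$, in non-increasing order of $g$. Let $O_j$ be the set of added elements. For a prefix $O'$ of $O$ in this order,
$$|O'\setminus O_j|=d(Z_j),\qquad\text{where }d(A)=|O'|+|A|-\mathrm{rank}(O'\cup A).$$
The function $d$ is supermodular and $d(\emptyset)=0$. As the sets $Z_j$ are disjoint and $Z$ is independent,
$$\sum_jd(Z_j)\le d(Z)\le|O'|.$$
This holds for every prefix, so $\sum_jg(O\setminus O_j)\le g(O)\le\mathrm{OPT}$.

By submodularity,
$$f(Z_j\cup O_j)\ge f(Z_j\cup O)+f\big((Z_j\cup O_j)\cap O\big)-f(O)\ge f(Z_j\cup O)-g(O\setminus O_j).$$
By Fact 1, the average of $f(Z_j\cup O)$ over $j$ is at least $(1-1/\ell)\mathrm{OPT}$. Thus the average of $f(Z_j\cup O_j)$ is at least $(1-2/\ell)\mathrm{OPT}$. Each $O_j$ is independent in the matroid contracted by $Z_j$, which proves the second claim. ∎
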